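\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\one}{\bm{1}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\epsilon}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\newtheorem{remark}{Remark}

\begin{document}

\title[Berry--Esseen bounds for block estimators]{Berry--Esseen bounds and limit distributions for block estimators in multiple isotonic regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
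Han and Zhang found the pointwise limit distribution of the max-min block estimator $\hat f_n$ in multiple isotonic regression when the regression function has a Taylor expansion of a prescribed form. We prove a finite sample approximation that holds in every dimension and for every monotone regression function. Under lattice or random designs, and for heteroscedastic errors with bounded third moments, the Kolmogorov distance between $\hat f_n(x_0)$ and its Gaussian white noise counterpart is at most $(\log n)^C\omega_n$. Here $\omega_n$ is the local rate given by the bias-variance trade-off over rectangles. At a smooth point with positive partial derivatives, under random design, the limit of Han and Zhang is approached at the rate $n^{-1/(d+2)}$ up to logarithms. Both bounds are optimal apart from the logarithmic factors. Under second moments alone we also obtain limit distributions in three cases that had been left open: critical lattice designs, locally flat regression functions with a flat region of arbitrary shape, and errors that depend on the covariates.
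\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

The distribution of the isotonic estimator at a fixed point is well understood in one dimension. The Chernoff limit goes back to \cite{rao,brunk}. It was extended to other orders of flatness in \cite{wright} and to general local shapes in \cite{msk}, and flat regions of a monotone density are treated in \cite{cd}. A second line of work concerns the accuracy of these limits. Han and Kato \cite{hk} proved Berry--Esseen bounds for smooth regression functions and sub-exponential errors, of order $n^{-1/3}$ up to logarithms when the derivative is positive.

We study both questions in several dimensions. Let
\begin{equation*}
Y_j=f_0(X_j)+\xi_j,\qquad j=1,\dots,n,
\end{equation*}
where $f_0$ belongs to the class $\mathcal F_d$ of functions on $[0,1]^d$ that are nondecreasing in each coordinate. The max-min block estimator of \cite{fln,dz} is
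\begin{equation}\label{def:est}
\hat f_n(x_0)=\max_{u\le x_0}\ \min_{\substack{v\ge x_0\\ [u,v]\cap\{X_j\}\ne\emptyset}}\bar Y|_{[u,v]},
\end{equation}
where $\bar Y|_R$ is the mean of the responses with $X_j\in R$. If $[x_0,\one]$ contains no design point, we put $\hat f_n(x_0)=0$.

Han and Zhang \cite[Theorem 1]{hz} derived the limit distribution of (\ref{def:est}) for i.i.d.\ errors independent of the design, assuming an anisotropic Taylor expansion of $f_0$ at $x_0$. For the uniform design, error variance $\sigma^2$ and positive partial derivatives, their theorem gives
\begin{equation}\label{eq:hz}
(n/\sigma^2)^{\frac1{d+2}}\big(\hat f_n(x_0)-f_0(x_0)\big)\rightsquigarrow \Big\{\prod_{k=1}^d\frac{\partial_kf_0(x_0)}2\Big\}^{\frac1{d+2}}\,\mathbb D,
\end{equation}
where, for a standard white noise $\mathbb B$ on $\R^d$,
\begin{equation*}
\mathbb D=\sup_{u<0}\inf_{v>0}\Big\{\frac{\mathbb B([u,v])}{\mathrm{vol}([u,v])}+\sum_{k=1}^d(u_k+v_k)\Big\}.
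\end{equation*}
Deng, Han and Zhang \cite{dhz} built pivotal confidence intervals on this theorem. The theorem gives no rate of approximation, and it excludes the lattices that lie on the boundary between two regimes. Locally flat functions are posed as an open problem in \cite[Remark 2]{hz}, and heteroscedastic errors in \cite[Remark 1]{dhz}. Ren \cite{ren} recently treated a critical lattice for least squares in additive monotone models, where the problem reduces to one dimension. We know of no Berry--Esseen bound for (\ref{def:est}) when $d\ge2$.

Our main result, Theorem \ref{thm:be}, needs no assumption on the local shape of $f_0$. Let $T_n$ be the error of the max-min estimator in the corresponding Gaussian white noise model. Under third moments,
\begin{equation}\label{eq:intro}
\sup_{t\in\R}\big|\Prob\big(\hat f_n(x_0)-f_0(x_0)\le t\big)-\Prob(T_n\le t)\big|\le(\log n)^C\omega_n,
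\end{equation}
where $\omega_n$ is the local rate defined in (\ref{def:omega}). An oracle would average about $\omega_n^{-2}$ observations, so (\ref{eq:intro}) matches the classical Berry--Esseen bound for the oracle average up to logarithms. Theorem \ref{thm:limit} is a limit theorem under second moments. It contains the convergence statement of \cite{hz} and covers the three open cases. Theorem \ref{thm:rate} shows that under random design (\ref{eq:hz}) holds with error $n^{-1/(d+2)}(\log n)^C$. Theorem \ref{thm:lower} shows that only the logarithmic factors in these bounds can be improved.

When $d=1$, the event $\{\hat f_n(x_0)>t\}$ is decided by the sum of a maximum and a minimum of two random walks. When $d\ge2$ the two corners of a block interact, and the event is a union of polynomially many polyhedra. Central limit theorems over high-dimensional rectangles, such as \cite{cckk}, concern a single polyhedron. The anti-concentration bound for min-max statistics in \cite{pt} grows linearly with the number of rows. Our proof instead uses the geometry of blocks, through an anti-concentration inequality that allows an irregular drift and a second order expansion of the distribution function in a single observation.

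Sections \ref{sec:main} and \ref{sec:lower} state the results. Section \ref{sec:outline} describes the proofs, and Section \ref{sec:disc} lists what remains open. The details are in Sections \ref{sec:pf1}--\ref{sec:aux}.

\subsection{Notation}

Inequalities and products of vectors are coordinatewise, and $u<v$ means $u_k<v_k$ for every $k$. We write $[u,v]$ for the rectangle spanned by $u$ and $v$, $\one=(1,\dots,1)$, $e_k$ for the $k$th unit vector, and $|x|$ and $|x|_\infty$ for the Euclidean and maximum norms. Throughout, $n\ge3$ and $L=\log n$. The constants $c,C>0$ may change from line to line, and $a\lesssim b$ means $a\le Cb$. A \emph{dyadic} number is one of $1,2,4,\dots$. A white noise with variance measure $m$ is a centered Gaussian process $\W$ with $\E\W(R)\W(R')=m(R\cap R')$. We take versions that are continuous in the corners of a rectangle along the coordinates in which $m$ has a density. Weak convergence is denoted by $\rightsquigarrow$.

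\section{Distribution theory}\label{sec:main}

\subsection{Assumptions}

The pairs $(X_j,\xi_j)$ are independent, and they are identically distributed when the design is random. We always suppose that $\E[\xi_j|X_j]=0$, and we write $\sigma^2(X_j)=\E[\xi_j^2|X_j]$. Fix $K\ge1$ and $\delta\in(0,1]$.

\begin{assumption}\label{as:design}
One of the following holds.
\begin{itemize}
\item (\emph{Lattice design}) The $X_j$ enumerate a Cartesian product of $d$ finite subsets of $[0,1]$, and $x_0$ is one of them. We let $\mu_n$ be the counting measure of the design.
\item (\emph{Random design}) The $X_j$ have a density $\pi$ with $1/K\le\pi\le K$ on $[0,1]^d$, and $|f_0-f_0(x_0)|\le K$. We let $\mathrm d\mu_n=n\pi\dd x$.
\end{itemize}
\end{assumption}

\begin{assumption}\label{as:error}
Almost surely, $\sigma^2(X_j)\ge1/K$ and $\E[|\xi_j|^{2+\delta}|X_j]\le K$.
\end{assumption}

The lattice may have arbitrary spacings and arbitrary side lengths. The local rate is
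\begin{equation}\label{def:omega}
\omega_n=\inf_{u\le x_0\le v}\max\Big\{f_0(v)-f_0(u),\ \mu_n([u,x_0])^{-1/2},\ \mu_n([x_0,v])^{-1/2}\Big\}.
\end{equation}
It is at least $n^{-1/2}$. Under random design it tends to zero at every interior continuity point of $f_0$. At such a point it is $O(n^{-\alpha/(2\alpha+d)})$ if $|f_0(x)-f_0(x_0)|\lesssim|x-x_0|^\alpha$, and it is $O(n^{-1/2})$ if $f_0$ is constant nearby.

\subsection{Gaussian approximation}

Put $\varsigma^2=\sigma^2$ for the lattice design and $\varsigma^2=\sigma^2+(f_0-f_0(x_0))^2$ for the random design. The second term accounts for the randomness of the covariates. Let $\W_n$ be a white noise with variance measure $\varsigma^2\dd\mu_n$, and set
\begin{equation*}
T_n=\sup_{u\le x_0}\ \inf_{\substack{v\ge x_0\\ \mu_n([u,v])>0}}\frac{\W_n([u,v])+\int_{[u,v]}(f_0-f_0(x_0))\dd\mu_n}{\mu_n([u,v])}.
\end{equation*}
On a lattice, $T_n$ is the error of (\ref{def:est}) under Gaussian noise.

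\begin{theorem}\label{thm:be}
There is a constant $C=C(d,K,\delta)$ such that, for every $n\ge3$, $f_0\in\mathcal F_d$ and $x_0\in[0,1]^d$ for which Assumptions \ref{as:design} and \ref{as:error} hold,
\begin{equation*}
\sup_{t\in\R}\big|\Prob\big(\hat f_n(x_0)-f_0(x_0)\le t\big)-\Prob(T_n\le t)\big|\le(\log n)^C\,\omega_n^\delta .
\end{equation*}
\end{theorem}
\begin{proof}
See Section \ref{sec:pf1}.
\end{proof}

The function $f_0$ and the point $x_0$ may depend on $n$. The Kolmogorov distance is unchanged by centering and scaling. Hence, whenever the bound tends to zero, $\hat f_n(x_0)-f_0(x_0)$ and $T_n$ have the same limit distributions under every normalization. Reflecting the cube and the responses gives the same result for the min-max estimator.

\subsection{Limit distributions}

The next assumption replaces Assumptions \ref{as:design} and \ref{as:error}, and it asks only for second moments.

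\begin{assumption}\label{as:limit}
The point $x_0\in(0,1)^d$ and the integer $0\le s\le d$ are fixed.
\begin{enumerate}
\item The design is random with density $\pi$, or it is an equally spaced lattice in $[0,1]^d$ through $x_0$, with $n_k\to\infty$ points at spacing $1/n_k$ in coordinate $k$. In the second case $\pi\equiv1$.
\item The fixed functions $\pi$ and $\sigma$ are bounded away from $0$ and $\infty$, and are continuous at every $x$ whose first $s$ coordinates agree with those of $x_0$. As $\Lambda\to\infty$, $\E[\xi_j^2\one_{|\xi_j|>\Lambda}|X_j]\to0$ uniformly in $n$, $j$ and $X_j$.
\item There are scales $\rho_n>0$ and $r_n\in(0,1]^d$ with $\rho_n^2\log n\to0$, $r_{n,k}\to0$ for $k\le s$, and $r_{n,k}=1$ for $k>s$. For the random design, $n\rho_n^2\prod_kr_{n,k}\to1$ and every coordinate is called \emph{dense}. For the lattice, $\rho_n^2\prod_k(1\vee n_kr_{n,k})\to1$ and every coordinate is \emph{dense} ($n_kr_{n,k}\to\infty$), \emph{critical} ($n_kr_{n,k}=1$) or \emph{sparse} ($n_kr_{n,k}\to0$).
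\end{enumerate}
\end{assumption}

Let $D=\R^s\times\prod_{k>s}[-x_{0,k},1-x_{0,k}]$, and for $z\in D$ put $\bar z=x_0+(0,\dots,0,z_{s+1},\dots,z_d)$. Let $\nu_k$ be Lebesgue measure, counting measure on $\Z$, or the unit mass at $0$, according as $k$ is dense, critical or sparse. Define $\nu$ on $D$ by $\mathrm d\nu=\pi(\bar z)\prod_k\mathrm d\nu_k$, and let $\W$ be a white noise with variance measure $\sigma^2(\bar z)\dd\nu$.

\begin{theorem}\label{thm:limit}
Let $f_0\in\mathcal F_d$, and suppose that Assumption \ref{as:limit} holds. In each of the two cases below,
\begin{equation*}
\rho_n^{-1}\big(\hat f_n(x_0)-f_0(x_0)\big)\rightsquigarrow\mathbb C=\sup_{u\in\cU}\inf_{v\in\cV}\frac{\W([u,v])+\int_{[u,v]}g\dd\nu}{\nu([u,v])},
\end{equation*}
and $\mathbb C$ is almost surely finite.
\begin{enumerate}
\item[(i)] The functions $g_n(z)=\rho_n^{-1}(f_0(x_0+r_nz)-f_0(x_0))$ converge locally uniformly on $D$ to a continuous $g$, and $g(z+ye_k)\to\pm\infty$ as $y\to\pm\infty$ for all $z\in D$ and $k\le s$. Here
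\begin{align*}
\cU&=\{u\in\operatorname{supp}\nu:\ u\le0,\ u_k<0\text{ for dense }k\},\\
\cV&=\{v\in\operatorname{supp}\nu:\ v\ge0\}.
\end{align*}
\item[(ii)] The fixed function $f_0$ is constant near $x_0$, and it is continuous if the design is a lattice. Here $s=0$, $\rho_n=n^{-1/2}$, $g=0$, and
\begin{align*}
\cU&=\{u\in D:\ u<0,\ f_0(x_0+u)=f_0(x_0)\},\\
\cV&=\{v\in D:\ v\ge0,\ f_0(x_0+y)\le f_0(x_0)\text{ for all }y\in D\text{ with }y<v\}.
\end{align*}
\end{enumerate}
\end{theorem}
\begin{proof}
See Section \ref{sec:pf2}.
\end{proof}

\begin{remark}
Suppose that $f_0$ is $\bm\alpha$-smooth in the sense of \cite{hz}. By Lemma 1 of that paper, case (i) applies with $r_{n,k}\sim\rho_n^{1/\alpha_k}$, and $g$ is the part of the Taylor polynomial with $\sum_kj_k/\alpha_k=1$. For lattice sizes $n_k=\lfloor n^{\beta_k}\rfloor$ one has $\rho_n=n^{-\gamma}$, where
\[
2\gamma=\sum_{k=1}^d(\beta_k-\gamma/\alpha_k)_+ .
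\]
Coordinate $k$ is critical when $\alpha_k\beta_k=\gamma$. The hypothesis of \cite{hz} that $\kappa_\ast$ is unique says that there is no such coordinate, and it is not needed here. In case (ii) the limit depends on $f_0$ only through its flat region, which may have any shape.
\end{remark}

\subsection{Speed of convergence to the limit}

\begin{theorem}\label{thm:rate}
Suppose that Assumptions \ref{as:design} and \ref{as:error} hold with random design and a fixed $x_0\in(0,1)^d$. Let $f_0\in\mathcal F_d$ have $\partial_kf_0(x_0)>0$ for all $k$, and assume that for all $x$,
\begin{align*}
|f_0(x)-f_0(x_0)-\nabla f_0(x_0)\cdot(x-x_0)|&\le K|x-x_0|^2,\\
|\pi(x)-\pi(x_0)|+|\sigma(x)-\sigma(x_0)|&\le K|x-x_0|.
\end{align*}
Put $a_n=\{\sigma^2(x_0)(n\pi(x_0))^{-1}\prod_k(\partial_kf_0(x_0)/2)\}^{1/(d+2)}$. Then, with $C$ independent of $n$,
\begin{equation*}
\sup_{t\in\R}\big|\Prob\big(a_n^{-1}(\hat f_n(x_0)-f_0(x_0))\le t\big)-\Prob(\mathbb D\le t)\big|\le(\log n)^C\,n^{-\delta/(d+2)}.
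\end{equation*}
\end{theorem}
\begin{proof}
See Section \ref{sec:rest}.
\end{proof}

For $d=\delta=1$ this is the rate of \cite{hk}.

\section{Lower bounds}\label{sec:lower}

For $\delta=1$, Theorems \ref{thm:be} and \ref{thm:rate} are sharp up to logarithms, even if the errors have moments of all orders.

\begin{theorem}\label{thm:lower}
For each $d$ there is a constant $c>0$ with the following properties.
\begin{enumerate}
\item[(i)] Let each $\xi_j$ be the average of two independent random signs. For every sufficiently large $m$, and every lattice that extends at least $m$ steps from $x_0$ in all directions, there is an $f_0\in\mathcal F_d$ with $\omega_n=(m+1)^{-d/2}$ for which the distance in Theorem \ref{thm:be} is at least $c\,\omega_n$.
\item[(ii)] Take the uniform random design, independent standard normal errors and $x_0=\one/2$. For every sufficiently large $n$, the distance in Theorem \ref{thm:rate} is at least $c\,n^{-1/(d+2)}$ for one of the two functions $f^\pm(x)=\sum_k(x-x_0)_k\pm|x-x_0|^2/2$.
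\end{enumerate}
\end{theorem}
\begin{proof}
See Section \ref{sec:rest}.
\end{proof}

\begin{remark}
Theorem \ref{thm:be} does not extend to arbitrary designs. Let $d=1$, place one observation at $x_0=1/2$ and $m$ observations at each of $1/4$ and $3/4$, and take $f_0(x)=m^{-1/4}\operatorname{sign}(x-x_0)$. Then $\omega_n\to0$. With probability tending to one, $\hat f_n(x_0)>0$ holds exactly when the error at $x_0$ is positive. This event need not have probability $1/2$, as it does for Gaussian errors.
\end{remark}

\section{Outline of the proofs}\label{sec:outline}

\subsection{Outline for Theorem \ref{thm:be}}

Take $f_0(x_0)=0$, fix $t$, and let $S(R)=\sum_{X_j\in R}(Y_j-t)$. Whether $\hat f_n(x_0)>t$ is decided by the sign of $M=\max_u\min_vS([u,v])$. The proof has three parts.

(a) In the Gaussian model, $\Prob(|M|\le r)\le L^Cr\omega_n$ for $r\ge1$ (Proposition \ref{prop:ac}). A corner $u$ for which $[u,x_0]$ has mass $V$ can be optimal only if a random walk stays above a boundary from time $V$ to time $\omega_n^{-2}$. This has probability about $\sqrt V\omega_n$. Given this event, the density of $M$ is about $V^{-1/2}$, so $V$ cancels. No localization of the optimal block is needed, and for this reason $f_0$ can be arbitrary.

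(b) The bounded part of the errors is replaced by a Gaussian array, at a cost $L^C$ on every block (Lemma \ref{lem:couple}). We use the martingale embedding of Eldan, Mikulincer and Zhai \cite{emz} and estimate it one direction at a time, as Fang and Koike \cite{fk} do for their coupling of log-concave vectors. This lemma is only a tool here, and we include its proof for completeness.

(c) Large errors cannot be coupled with this accuracy, so they are exchanged by Lindeberg's method. Adding a value $a$ at one site is close to a Cameron--Martin shift, except on blocks with a corner near that site. Few such neighborhoods can be pivotal at once, by a Gaussian analogue of Boppana's bound on the average sensitivity of depth two formulas \cite{boppana}. This gives a quadratic expansion in $a$ with a cubic remainder (Proposition \ref{prop:exp}). The remainder involves the concentration function of the interpolated model, and we close the estimate by a recursion in the manner of \cite{bolthausen}.

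\subsection{Outline for Theorem \ref{thm:limit}}

We follow the scheme of \cite{hz} and show that the maximizing corner stays away from infinity and from the coordinate hyperplanes. A zero-one law replaces the quantitative small deviation estimates of that paper.

\section{Discussion and final remarks}\label{sec:disc}

We have not optimized the powers of $\log n$, and we do not know whether they can be removed. The lower bounds concern $\delta=1$ only. On a lattice, Theorem \ref{thm:be} compares the estimator with the Gaussian model on the same lattice. The distance from that model to a continuous limit contains a discretization error, whose order we do not determine. Finally, for irregular $f_0$ the quantity $\omega_n$ is an upper bound for the size of the estimation error, and we do not claim that it is always the exact order.

\section{Proof of Theorem \ref{thm:be}}\label{sec:pf1}

Constants in this section depend only on $d,K,\delta$. Since $L>1$, they can be absorbed into factors $L^C$. By enlarging the exponent in the theorem, we may assume that $n$ is large and that $\omega_n$ is smaller than any fixed negative power of $L$.

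\subsection{Grids and arrays}

A \emph{grid} is a product $I\subset\Z^d$ of integer intervals containing $0$, with $n\le\#I\le n^{3d}$. Each site has mass $w=n/\#I\le1$, and a set $R\subset I$ has mass $|R|=w\,\#R$. A \emph{block} is a rectangle $[u,v]\subset I$ with $u\le0\le v$. For an array $S=(S_i)_{i\in I}$ put
\[
S(R)=\sum_{i\in R}S_i,\qquad M(S)=\max_{u\le0}\min_{v\ge0}S([u,v]).
\]
The array with a single $1$ at the site $x$ is denoted by $\one_x$.

A Gaussian array $G$ is \emph{regular} if its entries are independent and centered, with variances between $cw$ and $Cw$. For a deterministic array $h\ne0$ let
\[
\|h\|^2=\sum_i\frac{h_i^2}{\operatorname{Var}G_i},\qquad Z_h=\frac1{\|h\|}\sum_i\frac{h_iG_i}{\operatorname{Var}G_i}.
\]
Then $Z_h$ is standard normal and is independent of $G-Z_hh/\|h\|$. The law of $G+h$ has density $\exp(\|h\|Z_h-\|h\|^2/2)$ with respect to that of $G$. The two laws are therefore within total variation distance $\|h\|$. Splitting on $\{Z_h\le L\}$ also gives
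\begin{equation}\label{eq:cm}
\Prob(G+h\in\cdot)\le e\,\Prob(G\in\cdot)+e^{-L^2/4}\qquad\text{if }\|h\|\le1/L.
\end{equation}

\subsection{Anti-concentration}

\begin{proposition}\label{prop:ac}
Let $G$ be regular, let $a$ be a deterministic array, and let $0<\omega\le1$. Suppose that some site $b\ge0$ satisfies $|[0,b]|\ge\omega^{-2}$ and $a_i\le\omega w$ for all $i\le b$. Then
\[
\Prob\big(|M(G+a)|\le r\big)\le L^Cr\omega\qquad\text{for all }r\ge1.
\]
\end{proposition}

\begin{proof}
Note that $\omega\ge n^{-1/2}$. For dyadic $V\le2n$, define $M_V$ like $M$, but with the maximum restricted to $V/2<|[u,0]|\le V$ if $V\ge2$, and to $|[u,0]|\le1$ if $V=1$. We discard empty classes. Then $M=\max_VM_V$, and there are $O(L)$ classes.

\smallskip\noindent\textbf{(Step 1: persistence).} We show that
\begin{equation}\label{eq:pers}
\Prob\big(M_V(G+a)\ge-r\big)\le L^Cr\omega\qquad\text{for }r\ge\sqrt V.
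\end{equation}
We may assume that $r\omega\le1/2$. Given $u$, define $u'\in[u,0]$ by rounding each $1+|u_k|$ down to the set $\{\lceil(1+L^{-4})^m\rceil:m\ge0\}$. There are at most $L^C$ possible $u'$, and
\[
\big|[u,v]\setminus[u',v]\big|\lesssim L^{-4}\,|[u',v]|\qquad\text{for all }v\ge0.
\]
By a union bound, with probability at least $1-1/n$ we have $G([u,v]\setminus[u',v])\le|[u',v]|^{1/2}/L$ for all $u$ and $v$. Also $a([u,v])\le2\omega|[u',v]|$ when $v\le b$.

Let $0=v^0\le v^1\le\dots$ be the path to $b$ that raises the first coordinate in unit steps, then the second, and so on. Put $y_m=|[u',v^m]|$ and
\[
Q_m=G([u',v^m])+r+\sqrt{y_m}/L+2\omega y_m .
\]
It suffices to prove, for a fixed $u'$ with $y_0\le V$, that all the $Q_m$ are nonnegative with probability at most $L^Cr\omega$.

Let $E_m=\{Q_0,\dots,Q_m\ge0\}$, $p_m=\Prob(E_m)$ and $q_m=\E[Q_m\one_{E_m}]$. Then $q_0\lesssim r$. Both $\one_{E_m}$ and $(Q_m)_+$ are increasing functions of the independent entries of $G$, so Harris' inequality gives
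\begin{equation}\label{eq:harris}
q_m\ge p_m\,\E(Q_m)_+\ge c\,p_m\sqrt{y_m}.
\end{equation}
A normal variable $Q$ with nonnegative mean satisfies $\E Q_-\le(\operatorname{Var}Q)^{1/2}\Prob(Q<0)$. We apply this to $Q_{m+1}$ given the past and obtain
\begin{equation}\label{eq:rec}
q_{m+1}\le q_m+p_m(\E Q_{m+1}-\E Q_m)+C\sqrt{y_{m+1}-y_m}\,(p_m-p_{m+1}).
\end{equation}

A step that extends a side of length $\ell$ multiplies $y_m$ by $1+1/\ell\le2$. Divide the path into stages by letting $m_0=0$ and letting $m_{j+1}$ be the first $m$ with $y_m\ge2y_{m_j}$. Thus $y_{m_{j+1}}\le4y_{m_j}$. Stop at the first $J$ with $y_{m_J}\ge\omega^{-2}/2$. This $J$ exists because $|[0,b]|\ge\omega^{-2}$, and $J\lesssim L$. Let $\gamma_j$ be the largest value of $1/\ell$ in stage $j$. Summing (\ref{eq:rec}) over the stage and using (\ref{eq:harris}), we get
\[
q_{m_{j+1}}\le q_{m_j}\Big\{1+C\big(L^{-1}+\omega\sqrt{y_{m_j}}+\sqrt{\gamma_j}\big)\Big\}.
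\]
The steps with $\ell<L^2$ form at most $d$ runs of consecutive steps, and each run multiplies $y_m$ by at most $L^2+1$. Hence $\gamma_j>L^{-2}$ for only $O(\log L)$ stages. Moreover $\sum_{j<J}\omega\sqrt{y_{m_j}}\lesssim1$. The product of the factors in braces is therefore at most $L^C$. So $q_{m_J}\le L^Cr$, and (\ref{eq:harris}) gives $p_{m_J}\le L^Cr\omega$. This proves (\ref{eq:pers}).

\smallskip\noindent\textbf{(Step 2: a density bound at each scale).} It remains to bound $\Prob(|M_V(G+a)|\le r)$. If $V\le r^2$ we use (\ref{eq:pers}), so let $V>r^2$. Put $\mathcal H=\{i:|[0,i]|\le V\}$. Then
\[
V/2\le|\mathcal H|\le\sum_{i\in I}\frac{wV}{|[0,i]|}=V\sum_{i\in I}\prod_k\frac1{1+|i_k|}\lesssim VL^d .
\]
Let $h$ equal $w$ on $\mathcal H$ and $0$ elsewhere, and write $G=G^\perp+Z_hh/\|h\|$. Every block $[u,v]$ that enters $M_V$ has $[u,0]\subset\mathcal H$, so
\[
L^{-C}\sqrt V\le h([u,v])/\|h\|\le L^C\sqrt V.
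\]
Given $G^\perp$, the values of $Z_h$ for which $|M_V(G+a)|\le r$ thus form an interval of length at most $L^Cr/\sqrt V$. This interval meets $[-L,L]$ only if $M_V(G^\perp+a)\ge-L^C\sqrt V$. Intersecting with the independent event $\{Z_h\ge0\}$ and using (\ref{eq:pers}), we see that the last event has probability at most $L^C\sqrt V\omega$. Hence
\[
\Prob\big(|M_V(G+a)|\le r\big)\le L^Cr\omega+\Prob(|Z_h|>L).
\]
A sum over $V$ finishes the proof.
\end{proof}

\subsection{Expansion in a single observation}

In this subsection $G$ is regular, $H$ is an arbitrary deterministic array, $S=G+H$ and $z\in\R$. For a site $x$ and $a\in\R$, put
\[
\varphi_x(a)=\Prob\big(M(S+a\one_x)>z\big).
\]

\begin{proposition}\label{prop:exp}
There are polynomials $q_x$ of degree at most two, depending measurably on $H$, such that for all dyadic $A$,
\[
\sum_{x\in I}w\sup_{|a|\le A}|\varphi_x(a)-q_x(a)|\le L^CA^2\Big(\E\Big[1\wedge\frac A{|M(S)-z|}\Big]+\frac1n\Big).
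\]
\end{proposition}

We first bound the number of disjoint perturbations that can be pivotal.

\begin{lemma}\label{lem:infl}
Let $h_1,\dots,h_m$ be nonzero arrays with disjoint supports and $\|h_l\|\le1/L$. Suppose that on every block $R$ we have $0\le h_l(R)\le B$ for all $l$, and $h_l(R)\ne0$ for at most one $l$. Then
\[
\sum_l\Prob\big(M(S-h_l)\le z<M(S+h_l)\big)\lesssim L\,\Prob\big(|M(S)-z|\le2B\big)+n^{-1}.
\]
\end{lemma}

\begin{proof}
Let $N$ be the number of $l$ with $M(S-2h_l)\le z<M(S)$. By (\ref{eq:cm}) and $m\le n^{3d}$, the sum is at most $e\,\E N+n^{-1}$. If $N\ge1$ then $|M(S)-z|\le2B$. So it suffices to show that $\Prob(N>CL)\le n^{-3d-1}$ for some $C$.

The variables $Z_l=Z_{h_l}$ are independent, and they are independent of $G-\sum_lZ_lh_l/\|h_l\|$, on which we condition. Each block sum depends on at most one $Z_l$ and is nondecreasing in it. Therefore the event $E_u=\{\min_vS([u,v])>z\}$ is empty or has the form $\bigcap_l\{Z_l>\theta_{u,l}\}$, with $\theta_{u,l}\in[-\infty,\infty)$.

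If $N\ge1$ then some $E_u$ occurs, and for this $u$ every $l$ counted by $N$ satisfies
\begin{equation}\label{eq:window}
\theta_{u,l}<Z_l\le\theta_{u,l}+2/L.
\end{equation}
Let $N_u$ count the $l$ that satisfy (\ref{eq:window}) and $\theta_{u,l}\ge-L$. Then $N\le N_u$, unless some $Z_l\le1-L$, which has probability at most $me^{-L^2/4}$.

Let $\Phi$ be the standard normal distribution function. Since $(\log\Phi)'\le L+1$ on $[-L,\infty)$, there is an absolute constant $C_0$ such that $\Phi(\theta+2/L)\le C_0\Phi(\theta)$ for $\theta\ge-L$. By independence,
\[
\E\big[(1+1/C_0)^{N_u}\one_{E_u}\big]\le\prod_l\big\{1-\Phi(\theta_{u,l})+C_0^{-1}\cdot C_0\Phi(\theta_{u,l})\big\}=1.
\]
Markov's inequality and a union bound over the at most $n^{3d}$ corners $u$ complete the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exp}]
\textbf{(Step 1: decomposition of a point mass).} Split $I$ into $2^d$ orthants according to whether $i_k\ge0$ or $i_k<0$. In a fixed orthant, relabel each coordinate by $1,2,\dots$ in order of distance from the origin. A block meets the orthant in a set $\prod_k\{1,\dots,c_k\}$ with $c_k\ge0$. If $F_k(0)=0$ for all $k$, consider the array that equals $\prod_k(F_k(i_k)-F_k(i_k-1))$ on the orthant and vanishes elsewhere. Its block sums are $\prod_kF_k(c_k)$, and we identify it with this product.

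For an integer $y\ge1$, let $\lambda=\lfloor\log_2y\rfloor$. For $0\le\ell\le\lambda$ define the ramp $\chi_\ell(c)=1\wedge(1-2^{-\ell}(y-c))_+$. Put $\psi_\lambda=\beta_\lambda=\chi_\lambda$, and for $\ell<\lambda$ put
\[
\psi_\ell=\chi_\ell-\chi_{\ell+1},\qquad\beta_\ell(c)=(1-2^{-\ell-1}|c-y|)_+ .
\]
All these functions vanish at $0$. On the integers,
\[
\sum_{\ell\le\lambda}\psi_\ell(c)=\one_{c\ge y},\qquad|\psi_\ell|\le\beta_\ell\le\beta_{\ell'}\le1\quad(\ell\le\ell'\le\lambda).
\]
The squared increments of $\psi_\ell$ and of $\beta_\ell$ sum to $O(2^{-\ell})$.

For a site $x$, take products over the coordinates with $y=x_k$. This gives arrays $\psi_{x,\ell}$ and $\beta_{x,\ell}$, indexed by $0\le\ell\le\lambda(x)=(\lfloor\log_2x_k\rfloor)_k$. With $|\ell|=\sum_k\ell_k$, they satisfy
\[
\one_x=\sum_\ell\psi_{x,\ell},\qquad\|\psi_{x,\ell}\|^2+\|\beta_{x,\ell}\|^2\lesssim(w2^{|\ell|})^{-1}.
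\]
Let $J\asymp L^d$ bound the total number of multi-indices that occur.

Given $A\ge1$, choose an integer $p$ such that $V=w2^p$ lies between $A^2J^4L^3$ and twice this number. Put $h_x=\sum_{|\ell|\ge p}\psi_{x,\ell}$ and
\[
\tilde\varphi_x(a)=\Prob\big(M(S+ah_x)>z\big).
\]

\smallskip\noindent\textbf{(Step 2: the cost of smoothing).} We claim that
\begin{equation}\label{eq:smooth}
\sum_xw\sup_{|a|\le A}|\varphi_x(a)-\tilde\varphi_x(a)|\le L^CA^2\big\{\Prob(|M(S)-z|\le2AJ)+n^{-1}\big\}.
\end{equation}
The sites with $|\lambda(x)|<p$ have total mass at most $2^dJV$. For these sites $h_x=0$, and the supremum is at most $\Prob(|M(S)-z|\le A)$.

Now let $|\lambda(x)|\ge p$. Every $\ell\le\lambda(x)$ with $|\ell|<p$ lies below some $\ell'\le\lambda(x)$ with $|\ell'|=p$. Put $g_{x,\ell}=AJ\beta_{x,\ell}$. Then on every block $R$,
\[
|a(\one_x-h_x)(R)|\le\sum_{|\ell|=p}g_{x,\ell}(R)\qquad(|a|\le A).
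\]
So $\varphi_x(a)$ and $\tilde\varphi_x(a)$ both lie between the two numbers $\Prob(M(S+ah_x\pm\sum_{|\ell|=p}g_{x,\ell})>z)$. Pass from one number to the other by changing one sign at a time. Each increment has the form
\[
\Prob\big(M(S+h-g_{x,\ell})\le z<M(S+h+g_{x,\ell})\big),
\]
where $h$ is deterministic and $\|h\|+\|g_{x,\ell}\|\le CAJ^2V^{-1/2}\le1/L$. By (\ref{eq:cm}),
\[
\sup_{|a|\le A}|\varphi_x(a)-\tilde\varphi_x(a)|\le e\sum_{|\ell|=p}\Prob\big(M(S-g_{x,\ell})\le z<M(S+g_{x,\ell})\big)+Je^{-L^2/4}.
\]

Group the pairs $(x,\ell)$ by the orthant, by $\lambda(x)$, by $\ell$, and by the residues of $x_k$ modulo $2^{\ell_k+3}$. There are $O(J^2V/w)$ groups. Two different sites in one group differ by at least $2^{\ell_k+3}$ in some coordinate $k$. This forces $\ell_k<\lambda_k(x)$, so the two $k$th factors are tents. These tents have disjoint supports, and so do their increments. Hence Lemma \ref{lem:infl} applies to each group with $B=AJ$. Summing over the groups proves (\ref{eq:smooth}).

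\smallskip\noindent\textbf{(Step 3: polynomial approximation).} If $h_x\ne0$, then
\[
\tilde\varphi_x(a)=\E\big[\one_{M(S)>z}\exp\big(a\|h_x\|Z_{h_x}-a^2\|h_x\|^2/2\big)\big].
\]
Since $A\|h_x\|\le1$, this is an entire function bounded by $e^2$ on the complex disc $|a|\le2A$. Its Taylor polynomial $P_{x,A}$ of degree $\lceil4L\rceil$ is therefore within $n^{-2}$ of it on $[-A,A]$. If $h_x=0$, let $P_{x,A}=\varphi_x(0)$. This is always the case when $A\ge n$. Thus (\ref{eq:smooth}) also holds with $P_{x,A}$ in place of $\tilde\varphi_x$.

Let $\mathsf T$ take the Taylor polynomial of degree two at $0$. Put $q_x=\mathsf TP_{x,1}$ and $D_{x,B}=P_{x,B}-P_{x,2B}$. With sums over dyadic $B\le n$,
\[
\varphi_x-q_x=(\varphi_x-P_{x,A})+\sum_{B\ge A}(D_{x,B}-\mathsf TD_{x,B})-\sum_{B<A}\mathsf TD_{x,B}.
\]
Markov's inequality for polynomials of degree $O(L)$ gives
\[
\sup_{[-B,B]}|D_{x,B}^{(k)}|\lesssim(L^2/B)^k\sup_{[-B,B]}|D_{x,B}|,\qquad k\le3.
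\]
On $[-A,A]$, the term indexed by $B$ is thus at most $L^C(A/B)^2(1\wedge A/B)\sup_{[-B,B]}|D_{x,B}|$. We apply (\ref{eq:smooth}) at the scales $B$ and $2B$. The weighted sum of this term over $x$ is then at most
\[
L^CA^2(1\wedge A/B)\big\{\Prob(|M(S)-z|\le4BJ)+n^{-1}\big\}.
\]
Finally, $(1\wedge A/B)\one_{|y|\le4BJ}\le4J(1\wedge A/|y|)$, and there are $O(L)$ values of $B$. The term $\varphi_x-P_{x,A}$ is bounded in the same way with $B=A$.
\end{proof}

\subsection{Completion of the proof}

Take $f_0(x_0)=0$ and $\omega=2\omega_n$. The argument works equally for any larger $\omega$ that is below a sufficiently large negative power of $L$. Choose $u_0\le x_0\le v_0$ for which the maximum in (\ref{def:omega}) is at most $\omega$.

\smallskip\noindent\textbf{(Step 1: reduction to a grid).} With probability at least $1-1/n$, every rectangle $R\subset[0,1]^d$ satisfies
\begin{equation}\label{eq:wn}
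|\W_n(R)|\le L\big(\mu_n(R)^{1/2}+n^{-1}\big).
\end{equation}
This follows from Lemma \ref{lem:wn}, or from a union bound on a lattice. Using $v=v_0$ for an upper bound and $u=u_0$ for a lower bound, we get $|T_n|\le3L\omega$ on this event. Distribution functions are monotone, so it suffices to consider a fixed $t$ with $|t|\le L^2\omega$.

A lattice design is itself a grid, with $w=1$ and origin $x_0$. For the random design, cut the cube into cells of side $n^{-3}$ and give the label $0$ to the cell of $x_0$. Let $i_j$ be the site of $X_j$. Let $W_i$ and $a_i$ be the values of $\W_n$ and $\int(f_0-t)\dd\mu_n$ on cell $i$, and put
\[
S=\sum_j(Y_j-t)\one_{i_j},\qquad S^*=W+a,\qquad P^*=\Prob(M(S^*)>0).
\]
In the random design, with probability $1-O(1/n)$ the rectangle $[x_0,\one]$ contains a design point, and in each coordinate the points $x_0,X_1,\dots,X_n$ fall in distinct intervals of the grid. On this event, and always on a lattice,
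\begin{equation}\label{eq:switch}
M(S)>0\ \Longrightarrow\ \hat f_n(x_0)>t\ \Longrightarrow\ M(S)\ge0.
\end{equation}
Similarly, let
\[
M^\circ=\sup_{u\le x_0}\inf_{v\ge x_0}\Big\{\W_n([u,v])+\int_{[u,v]}(f_0-t)\dd\mu_n\Big\}.
\]
Then $M^\circ>0$ implies $T_n>t$, which implies $M^\circ\ge0$. Rounding a rectangle out to the grid adds at most $2d$ rectangles of mass $O(n^{-2})$. Hence $|M^\circ-M(S^*)|\le1$ on (\ref{eq:wn}).

The array $W$ is regular. Let $b$ be the largest site whose cell lies below $v_0$. In the random design each side of $[x_0,v_0]$ has length at least $1/(Kn)$. So in both designs $b\ge0$ and $|[0,b]|\gtrsim\omega^{-2}$. Also $a_i\le Kw(\omega+|t|)$ for $i\le b$. Proposition \ref{prop:ac} applies with $L^3\omega$ in place of $\omega$ and gives
\begin{equation}\label{eq:ac}
\Prob(|M(S^*)|\le r)+\Prob(|M^\circ|\le r)\le L^Cr\omega\qquad(r\ge1).
\end{equation}
In particular $|\Prob(T_n>t)-P^*|\le L^C\omega$.

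\smallskip\noindent\textbf{(Step 2: a Gaussian component).} Let $\Lambda=L^{C_3}$, where $C_3$ will be chosen in Step 5. The other constants in Steps 2--4 do not depend on it. Condition on $X_j$. By H\"older's inequality and Assumption \ref{as:error}, $\E(\xi_j)_+=\E(\xi_j)_-\ge c$. The two truncated means $\E[(\xi_j)_\pm\one_{|\xi_j|\le\Lambda}]$ are therefore at least $c/2$, and they differ by $O(1/\Lambda)$. Using an independent coin, discard a fraction $O(1/\Lambda)$ of the side with the larger mean, so that the means agree. This gives an event $\Omega_j\subset\{|\xi_j|\le\Lambda\}$ with
\[
\E[\xi_j\one_{\Omega_j}|X_j]=0,\qquad\Prob(\Omega_j^c|X_j)\lesssim1/\Lambda .
\]
The variable $m_j=\xi_j\one_{\Omega_j^c}$ is conditionally centered, and H\"older's inequality gives
\[
\Prob(m_j\ne0|X_j)+\E[m_j^2|X_j]\le\theta:=C\Lambda^{-\delta/3}.
\]
Given $X_j$, let $m_j'\in\{-1,0,1\}$ be symmetric with the same variance as $m_j$. For $s\in[0,1]$, let $m_j^s$ equal $m_j$ with probability $s$ and $m_j'$ otherwise, according to independent coins.

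Apply Lemma \ref{lem:couple} with $\eta_j=\xi_j\one_{\Omega_j}$ and $U_j=(X_j,m_j,\one_{\Omega_j})$. The resulting Gaussian array $G$ is regular, and we may take it independent of all the $(X_j,m_j,m_j',m_j^s)$. Define
\[
S_s=G+\sum_j\big(m_j^s+f_0(X_j)-t\big)\one_{i_j},\qquad F_s(z)=\Prob(M(S_s)>z).
\]
The lemma gives
\begin{equation}\label{eq:s1}
\Prob\big(|M(S)-M(S_1)|>\Lambda L^C\big)\le1/n.
\end{equation}

\smallskip\noindent\textbf{(Step 3: the endpoint $s=0$).} We show that
\begin{equation}\label{eq:s0}
|F_0(z)-P^*|\le L^C(1+|z|)\,\omega\qquad(z\in\R).
\end{equation}
Apply Lemma \ref{lem:couple} with trivial $U_j$, taking $\eta_j=m_j'$ on a lattice and $\eta_j=m_j'+f_0(X_j)-t$ in the random design. With probability $1-1/n$, $S_0$ is within $L^C$ of $G+G'+a$ on all blocks, where $G'$ is centered Gaussian and independent of $G$. On a lattice $G+G'$ has the law of $W$, and (\ref{eq:s0}) follows from (\ref{eq:ac}).

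In the random design, $G+G'$ has covariance matrix $\operatorname{diag}(\varsigma_i(t)^2)-aa^\top/n$, where $\varsigma_i(t)^2$ is the integral of $\sigma^2+(f_0-t)^2$ over cell $i$ with respect to $\mu_n$. Let $Z$ be an independent standard normal variable. Then $W^t=G+G'+n^{-1/2}Za$ has independent entries, and we may realize $W$ as $W_i=W_i^t\varsigma_i(0)/\varsigma_i(t)$. With $\kappa=1-n^{-1/2}Z$,
\[
G+G'+a=\kappa S^*+(W^t-W)+(1-\kappa)W.
\]
The triangle inequality gives $|\varsigma_i(t)-\varsigma_i(0)|\lesssim|t|\sqrt w$. By a union bound, with probability $1-O(1/n)$ we have $1/2\le\kappa\le2$ and
\[
|S_0(R)-\kappa S^*(R)|\le L^C\big(1+\omega|R|^{1/2}\big)\quad\text{for all blocks }R.
\]
The array $h_i=\{w/\prod_k(1+|i_k|)\}^{1/2}$ satisfies $\|h\|\le L^C$. It also satisfies $h(R)\ge|R|^{1/2}$, because $\prod_k(1+|i_k|)\le\#R$ for every $i$ in a block $R$. Up to $O(1/n)$, $F_0(z)$ therefore lies between $\Prob(M(S^*-\epsilon h)>r)$ and $\Prob(M(S^*+\epsilon h)\ge-r)$, where $\epsilon=L^C\omega$ and $r=2|z|+L^C$. Removing $\pm\epsilon h$ costs at most $\epsilon\|h\|$ in total variation. Now (\ref{eq:ac}) gives (\ref{eq:s0}).

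\smallskip\noindent\textbf{(Step 4: interpolation).} Put $b_j=0$ on a lattice and $b_j=f_0(X_j)-t$ in the random design, so that $|b_j|\le K+1$. Let
\[
H=S_s-G,\qquad H^j=H-(b_j+m_j^s)\one_{i_j}.
\]
The array $H^j$ is independent of $G$ and of $(X_j,m_j,m_j',m_j^s)$. Let $\varphi^j_x$ and $q^j_x$ be the functions of Proposition \ref{prop:exp} for $H^j$. Let $\mathcal E_x(H,A)$ denote the supremum that appears in that proposition. The function $s\mapsto F_s(z)$ is a polynomial, and
\[
\partial_sF_s(z)=\sum_j\E\big[\varphi^j_{i_j}(b_j+m_j)-\varphi^j_{i_j}(b_j+m_j')\big].
\]
Since $m_j$ and $m_j'$ have the same first two conditional moments, we may replace $\varphi^j$ by $\varphi^j-q^j$. We then subtract the value at $b_j$ from both terms, so that only the events $m_j\ne0$ and $m_j'\ne0$ contribute.

For $m\in\{m_j,m_j'\}$, consider the event that $m\ne0$ and that $A$ is the least dyadic number with $A\ge|b_j|+|m|$. Given $X_j$, its probability is at most $CA^{-2}(\theta\wedge A^{-\delta})$. Hence
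\[
|\partial_sF_s(z)|\lesssim\sum_{A\text{ dyadic}}A^{-2}(\theta\wedge A^{-\delta})\sum_j\E\,\mathcal E_{i_j}(H^j,A).
\]

On a lattice, $H^j=H$ on the event $\{m_j^s=0\}$, which is independent of $H^j$ and has probability at least $1/2$. The inner sum is thus at most $2\E\sum_x\mathcal E_x(H,A)$. In the random design the $H^j$ have a common law and $\Prob(i_j=x)\le Kw/n$, so the inner sum is at most $K\E\sum_xw\,\mathcal E_x(H^1,A)$. On the independent event $\{m_1^s=0\}$ we have $|M(G+H^1)-M(S_s)|\le K+1$, and such a shift of $y$ changes $1\wedge A/|y|$ by a bounded factor. In both designs Proposition \ref{prop:exp} now yields
\begin{equation}\label{eq:deriv}
|\partial_sF_s(z)|\le L^C\sum_{A\text{ dyadic}}(\theta\wedge A^{-\delta})\Big(\E\Big[1\wedge\frac A{|M(S_s)-z|}\Big]+\frac1n\Big).
\end{equation}

\smallskip\noindent\textbf{(Step 5: closing the estimate).} Let $\zeta=L^{C_2}\omega^\delta$ and
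\[
\Delta=\sup_{s\in[0,1],\,z\in\R}\frac{|F_s(z)-P^*|}{|z|\omega+\zeta}<\infty.
\]
Then $\Prob(|M(S_s)-z|<r)\le2\Delta\{(|z|+r)\omega+\zeta\}$. Put $r=A/y$ and integrate over $y\in[1/n,1]$. Together with the trivial bound $1$, this gives
\[
\E\Big[1\wedge\frac A{|M(S_s)-z|}\Big]\le\frac1n+2(1+\Delta)\big\{|z|\omega+\zeta+L(1\wedge A\omega)\big\}.
\]
We have $\sum_A(\theta\wedge A^{-\delta})\lesssim\sqrt\theta$ and $\sum_AA^{-\delta}(1\wedge A\omega)\lesssim L\omega^\delta$. So (\ref{eq:s0}) and (\ref{eq:deriv}) imply
\[
|F_s(z)-P^*|\le L^{C_1}(1+|z|)\omega+L^{C_1}(1+\Delta)\big\{\sqrt\theta\,(|z|\omega+\zeta)+\omega^\delta\big\},
\]
where $C_1$ does not depend on $C_2$ or $C_3$. Choose these so that $L^{C_1-C_2}\le1/4$ and $L^{C_1}\sqrt\theta\le1/4$. Then $\Delta\le L^{C_1}+(1+\Delta)/2$, and hence $\Delta\le L^C$.

By (\ref{eq:switch}) and (\ref{eq:s1}), $\Prob(\hat f_n(x_0)>t)$ lies between $F_1(L^C)$ and $F_1(-L^C)$ up to $O(1/n)$. It is therefore within $L^C\omega^\delta$ of $P^*$, and so of $\Prob(T_n>t)$. \qed

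\section{Proof of Theorem \ref{thm:limit}}\label{sec:pf2}

Take $f_0(x_0)=0$, define $g_n$ as in (i) in both cases, and put $Z_j=(X_j-x_0)/r_n$. In critical and sparse coordinates we restrict the corners to the rescaled lattice, which does not change the estimator. Define
\[
N_n(R)=\rho_n^2\sum_j\one_{Z_j\in R},\qquad W_n(R)=\rho_n\sum_j\xi_j\one_{Z_j\in R}.
\]
Let $\bar W_n=W_n/N_n$, and let $F_n(R)$ be $\bar W_n(R)$ plus the average of $g_n(Z_j)$ over $Z_j\in R$. Then
\[
\hat T:=\rho_n^{-1}\hat f_n(x_0)=\max_{u\le0}\min_{v\ge0}F_n([u,v]).
\]
Let $u^*$ be a maximizer. We use three standard facts, whose versions for i.i.d.\ errors also appear in \cite{hz}.
\begin{enumerate}
\item[(a)] In the random design, the ratio of $N_n(R)$ to its mean tends to $1$ in probability, uniformly over the rectangles whose rescaled volume exceeds a fixed positive number. This follows from Bernstein's inequality on a fine grid, since $\rho_n^{-2}\gg\log n$.
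\item[(b)] Uniformly over bounded sets of corners, $N_n\to\nu$ in probability and $W_n\rightsquigarrow\W$. Assumption \ref{as:limit} gives the Lindeberg condition and the convergence of the covariances. Blocks have polynomial bracketing numbers, so \cite[Theorem 2.11.9]{vw} gives asymptotic equicontinuity.
\item[(c)] If $R_0$ is a fixed block with $\nu(R_0)>0$, then $\sup_{R\supset R_0}|\bar W_n(R)|=O_P(1)$. Indeed, by Wichura's inequality \cite{wichura}, the maximal rectangular sum of independent centered variables has second moment at most $C_d$ times their total variance. By this and (a), the blocks whose $k$th side is between $2^{\ell_k}$ and $2^{\ell_k+1}$ times that of $R_0$ contribute $O(2^{-\sum_k\ell_k/2})$ in mean, on an event of probability tending to one. These bounds are summable.
\end{enumerate}

\subsection{Localizing the maximizer}

Let $b$ have small positive dense coordinates and zero other coordinates. In case (ii), choose it so that $g_n=0$ on $[-b,b]$. Using $v=b$ for an upper bound and $u=-b$ for a lower bound, we see from (c) that $\hat T=O_P(1)$.

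Let $k\le s$, let $A$ be large, and suppose that $u_k<-A$. With probability tending to one, uniformly in such $u$, a fraction at least $c$ of the points in $[u,b]$ have $k$th coordinate at most $-A/2$. Hence
\[
F_n([u,b])\le c\,g(b-Ae_k/2)+O_P(1),
\]
where neither $c$ nor the last term depends on $A$. The first term tends to $-\infty$ as $A\to\infty$. Since $\hat T\le F_n([u^*,b])$, it follows that $u^*=O_P(1)$.

Next we show that for every dense coordinate $k$,
\begin{equation}\label{eq:small}
\lim_{\eta\downarrow0}\limsup_{n\to\infty}\Prob(u_k^*\ge-\eta)=0.
\end{equation}
On the event $\{|u^*|_\infty\le A,\ \hat T\ge-A\}$ we have $W_n([u^*,v])+A'N_n([u^*,v])\ge0$ for all $0\le v\le b$, where $A'$ is a constant. By (b), the portmanteau theorem and compactness, it suffices to prove that almost surely no $u$ with $|u|_\infty\le A$ and $u_k=0$ satisfies
\begin{equation}\label{eq:null}
\W([u,v])+A'\nu([u,v])\ge0\qquad\text{for all }0\le v\le b.
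\end{equation}

Let $v^y$ be $b$ with its $k$th coordinate replaced by a small $y>0$. Let $E_y$ be the event that $\W([u,v^y])<-\sqrt y$ for all such $u$. The variable $\W([0,v^y])$ has variance at least $cy$. It is independent of $\sup_u|\W([u,v^y]\setminus[0,v^y])|$, which has mean $O(\sqrt y)$. So $\Prob(E_y)$ is bounded below as $y\downarrow0$, and with positive probability infinitely many of the events $E_{1/m}$ occur. This is a tail event of the independent restrictions of $\W$ to the slabs $\{1/(m+1)<z_k\le1/m\}$, so it has probability one. Since $\nu([u,v^y])=O(y)$, it excludes (\ref{eq:null}). This proves (\ref{eq:small}).

\subsection{Completion of the proof in case (i)}

Let $\cU_A$ consist of the $u\in\cU$ with $|u|_\infty\le A$ and $u_k\le-1/A$ for dense $k$. This set is compact and has a least element $u^A$. Let $\hat T_A$ and $\mathbb C_A$ be defined with $u$ restricted to $\cU_A$. Let $\hat T_{A,B}$ and $\mathbb C_{A,B}$ be defined with the further restriction $|v|_\infty\le B$. By (b) and the convergence of $g_n$, we have $\hat T_{A,B}\rightsquigarrow\mathbb C_{A,B}$.

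Fix $A$. If $u\in\cU_A$ and $v_k>B$ for some $k\le s$, the argument of the previous subsection gives
\[
F_n([u,v])\ge c\,g(u^A+Be_k/2)-O_P(1),
\]
whereas $F_n([u,b])\le O_P(1)$. Thus $\lim_B\limsup_n\Prob(\hat T_{A,B}\ne\hat T_A)=0$. The inner minima in $\mathbb C_{A,B}$ are continuous functions on the compact set $\cU_A$, and they decrease with $B$. Hence $\mathbb C_{A,B}\downarrow\mathbb C_A$, and so $\hat T_A\rightsquigarrow\mathbb C_A$.

Finally, $\lim_A\limsup_n\Prob(\hat T_A\ne\hat T)=0$ by the previous subsection, and $\mathbb C_A\uparrow\mathbb C$. Therefore $\hat T\rightsquigarrow\mathbb C$. The limit is finite because $\hat T=O_P(1)$.

\subsection{Completion of the proof in case (ii)}

Write $f(z)=f_0(x_0+z)$, so that $g_n=\sqrt nf$. Let $D_\eta=\{u\in D:u\le-\eta\one\}$ and $0<\epsilon<\eta/4$. By (b), $\bar W_n\rightsquigarrow\W/\nu$ uniformly over $u\in D_{\eta/2}$ and $v\ge0$, and the limit is uniformly continuous there.

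\smallskip\noindent\textbf{(Upper bound).} Let $u\in D_\eta$ with $f(u+2\epsilon\one)<0$. Some $y\in\epsilon\Z^d$ lies in $[u+\epsilon\one,u+2\epsilon\one]$, and $f(y)<0$. Only finitely many such $y$ lie in $D$, so $f\le-c_\epsilon<0$ on $[u,u+\epsilon\one]$, with $c_\epsilon$ independent of $u$. Since $f\le0$ on $[u,b]$, we get $F_n([u,b])\to-\infty$ in probability, uniformly in such $u$. So with probability tending to one, $u^*\in D_\eta$ implies $u^*+2\epsilon\one\in\cU$.

Almost surely $f$ is continuous at all the $Z_j$. For the random design this holds because a monotone function is continuous almost everywhere \cite{cc}. Therefore $Z_j\le v\in\cV$ implies $f(Z_j)\le0$. On $\{u^*\in D_\eta\}$, with probability tending to one,
\[
\hat T\le\sup_{u\in D_\eta,\ u+2\epsilon\one\in\cU}\ \inf_{v\in\cV}\bar W_n([u,v]).
\]
The weak limit of the right side is at most $\mathbb C$ plus a term that tends to zero almost surely as $\epsilon\downarrow0$. By (\ref{eq:small}), we may then let $\eta\downarrow0$.

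\smallskip\noindent\textbf{(Lower bound).} Let $\cV^\epsilon$ be the set of $v\in D$, $v\ge0$, at distance less than $\epsilon$ from $\cV$. The remaining $v\ge0$ form a compact set. It is covered by finitely many sets $\{v>y+\gamma\one\}$ with $\gamma>0$, $y\ge-\eta\one$ and $f(y)>0$. For $u\in\cU\cap D_\eta$ we have $f\ge0$ on $[u,v]$, and for $v\notin\cV^\epsilon$ this block contains one of the cubes $[y,y+\gamma\one]$. So $F_n([u,v])\to\infty$ in probability, uniformly in such pairs. With probability tending to one,
\[
\hat T\ge\sup_{u\in\cU\cap D_\eta}\ \inf_{v\in\cV^\epsilon}\bar W_n([u,v]).
\]
The weak limit of the right side tends to $\mathbb C$ as $\epsilon\downarrow0$ and then $\eta\downarrow0$. The two bounds show that $\hat T\rightsquigarrow\mathbb C$. \qed

\section{Remaining proofs}\label{sec:rest}

\subsection{Proof of Theorem \ref{thm:rate}}

Move $x_0$ to the origin, and take $f_0(0)=0$. Put $\rho=n^{-1/(d+2)}$ and $|R|=n\operatorname{vol}(R)$. Then $\omega_n\lesssim\rho$. By Theorem \ref{thm:be}, it suffices to show that $T_n$ and $a_n\mathbb D$ are within Kolmogorov distance $L^C\rho$. As in Section \ref{sec:pf1}, we may assume that $|t|\le L^2\rho$, and (\ref{eq:ac}) holds with $\omega=C\rho$.

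Realize $\W_n(R)=\int_R\sqrt{n\pi}\,\varsigma\dd\mathbb B$, and put $\W'(R)=\sqrt{n\pi(0)}\,\sigma(0)\mathbb B(R)$. Define
\begin{align*}
S(R)&=\W_n(R)+n\int_R(f_0-t)\pi\dd x,\\
S'(R)&=\W'(R)+n\pi(0)\int_R(\nabla f_0(0)\cdot x-t)\dd x,
\end{align*}
the first on the translated cube and the second on $\R^d$. Thus $M^\circ=\sup_u\inf_vS([u,v])$. By scaling each coordinate,
\[
T'=t+\sup_{u<0}\inf_{v\ge0}\frac{S'([u,v])}{\pi(0)|[u,v]|}
\]
has the law of $a_n\mathbb D$, and it does not depend on $t$.

Apply Lemma \ref{lem:wn} on the cubes $[-2^m,2^m]^d$ with $2^m\ge\rho$, taking $N=(n(1+2^m))^{d+2}$. With probability $1-O(1/n)$, for all $\lambda\ge L^2\rho$ and all rectangles $R\subset[-\lambda,\lambda]^d$ on which the quantities are defined,
\begin{align}
|\W_n(R)|\vee|\W'(R)|&\lesssim\log(n(1+\lambda))\,(1+|R|^{1/2}),\label{eq:n1}\\
|S(R)-S'(R)|&\lesssim L(1+\lambda|R|^{1/2})+\lambda^2|R|.\label{eq:n2}
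\end{align}
For (\ref{eq:n2}) we used that $\W_n-\W'$ has variance density $O(n\lambda^2)$ on $R$, and that the drift densities differ by $O(n\lambda^2)$. We work on this event.

First let $\lambda=|u|_\infty>L^3\rho$ and $R=[u,\rho\one]$. By monotonicity and the expansion of $f_0$, both $f_0$ and its linearization are at most $-c\lambda$ on a fixed fraction of $R$, and at most $C\rho$ on the rest. Both drifts are thus at most $-c\lambda|R|$. Since $|R|\ge\rho^{-2}$, (\ref{eq:n1}) shows that $S(R)$ and $S'(R)$ are negative. So only corners with $|u|_\infty\le L^3\rho$ can make all block sums nonnegative.

Fix such a $u$. For $R=[u,v]$ put $\lambda=|v|_\infty\vee L^4\rho$, and let $r=L^{4d+10}$. If $|v|_\infty>L^4\rho$, the same reasoning shows that both drifts are at least $c\lambda|R|$. There are three cases.
\begin{itemize}
\item If $R$ lies in the cube and $\lambda^2|R|\le r/L$, then $|S(R)-S'(R)|<r$ by (\ref{eq:n2}).
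\item If $R$ lies in the cube and $\lambda^2|R|>r/L$, then $|v|_\infty>L^4\rho$. The drift dominates (\ref{eq:n1}), so $S(R)>0$ and $S'(R)>0$.
\item If $R$ leaves the cube and $|[u,0]|\ge1$, then $\lambda\gtrsim1$ and $|R|\ge\lambda/(L^3\rho)$. Again the drift dominates, and $S'(R)>0$.
\end{itemize}

If $M^\circ>r$, some $u$ has $S([u,v])>r$ for all $v$. Taking $v=0$ in (\ref{eq:n1}) shows that $|[u,0]|\ge1$. The three cases give $S'([u,v])>0$ for all $v$, so $T'\ge t$. Conversely, if $T'>t$, the first two cases give $M^\circ\ge-r$. By (\ref{eq:ac}),
\[
\Prob(T'\ge t)\ge\Prob(T_n>t)-L^C\rho,\qquad\Prob(T'>t)\le\Prob(T_n>t)+L^C\rho .
\]
Taking limits from the right in the first inequality completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:lower}}

(i) Label the lattice by integers with $x_0$ at $0$. Let
\[
f_0(i)=3n\sum_k(\one_{i_k>m}-\one_{i_k<-m}),
\]
extended monotonically to the cube. Then $\omega_n=(m+1)^{-d/2}$. Let $Q=\{-m,\dots,m\}^d$ and $N=\#Q$. If $u\notin Q$, the average over $[u,0]$ is at most $-2$. If $u\in Q$ and $v\notin Q$, the average over $[u,v]$ is at least $2$. So the estimator can be computed on $Q$, and it has the sign of $M=M(\xi|_Q)$.

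Take $u=-m\one$. The sum $\xi([u,0])$ is independent of $\max_v|\xi([u,v]\setminus[u,0])|$, which has mean $O(\sqrt N)$ by Wichura's inequality. The central limit theorem then gives $\Prob(M>0)\ge c$. Taking $v=m\one$ gives $\Prob(M<0)\ge c$ in the same way.

Now $M$ is an integer-valued function of $2N$ signs, and changing one sign changes it by at most $1$. The outer vertex boundary of $\{M<0\}$ in $\{\pm1\}^{2N}$ is therefore contained in $\{M=0\}$. By Harper's isoperimetric theorem \cite{harper}, a set with measure in $[c,1-c]$ has an outer vertex boundary of measure at least $c'N^{-1/2}$. Thus $\hat f_n(x_0)$ has an atom of this size at $0$. The variable $T_n$ has no atoms, because it always equals one of finitely many nondegenerate normal variables. The Kolmogorov distance is at least half the size of the atom.

(ii) Let $\rho=n^{-1/(d+2)}$. Compute $\hat T^\pm=\rho^{-1}\hat f_n(x_0)$ under $f^\pm$ from the same covariates and errors. Then $\hat T^+\ge\hat T^-$. By Section \ref{sec:pf2}, there are $A,\eta>0$ such that, with probability at least $3/4$ for large $n$, $|\hat T^-|\le A$ and the maximizing corner under $f^-$ satisfies $u\le x_0-\eta\rho\one$.

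Every block with this corner contains $[x_0-\eta\rho\one,x_0]$. With probability tending to one, that cube has at least twice as many design points as $\{|x-x_0|_\infty\le\eta\rho/8\}$. The average of $f^+-f^-=|x-x_0|^2$ over every such block is then at least $c\rho^2$, and so $\hat T^+\ge\hat T^-+c\rho$. It follows that
\[
\int_{-A}^{A+1}\big\{\Prob(\hat T^-\le t)-\Prob(\hat T^+\le t)\big\}\dd t\ge c\rho/2 .
\]
The laws of $\hat T^+$ and $\hat T^-$ are thus at Kolmogorov distance at least $c'\rho$. The constant $a_n$ is the same for $f^+$ and $f^-$, so the triangle inequality proves the claim. \qed

\section{Auxiliary lemmas}\label{sec:aux}

\begin{lemma}\label{lem:couple}
Let $I$ be a grid, and let $(U_j,i_j,\eta_j)$, $j\le n$, be independent, with $i_j\in I$ and $|\eta_j|\le\Lambda$. Suppose that each $\E[\eta_j\one_{i_j}|U_j]$ is deterministic, and put $\Sigma=\sum_j\eta_j\one_{i_j}$. On a suitable probability space there is a centered Gaussian array $G$, independent of $(U_j)_j$ and with the covariance of $\Sigma$, such that
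\[
\Prob\Big(\max_{R\text{ block}}|(\Sigma-\E\Sigma-G)(R)|>\Lambda L^{C}\Big)\le1/n,
\]
where $C$ depends only on $d$.
\end{lemma}

\begin{proof}
Map an array to the vector of its sums over all products of dyadic intervals of length at most $\#I$. This map is linear and injective. Each site lies in $O(L^d)$ such boxes, and each block is a disjoint union of $O(L^d)$ of them. Let $V_j$ be the centered image of $\eta_j\one_{i_j}$, divided by $C\Lambda L^{d/2}$ so that $|V_j|\le1$. Then $\E[V_j|U_j]=0$. Put $p=\lceil(6d+1)L\rceil$. We construct a centered Gaussian vector $\Gamma$, independent of $(U_j)_j$ and with the covariance of $\sum_jV_j$, such that
\begin{equation}\label{eq:dir}
\Big\|\theta\cdot\Big(\sum_jV_j-\Gamma\Big)\Big\|_{L^p}\le L^C\qquad\text{for every unit vector }\theta.
\end{equation}
This suffices. The vector $\Gamma$ lies almost surely in the range of the map, so it defines $G$. Markov's inequality and a union bound over the at most $n^{6d}$ blocks then give the lemma.

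Realize $V_j$ as a function of $U_j$ and of an independent Brownian motion at time one. Its conditional expectations form a continuous martingale that starts at $0$, ends at $V_j$ and stays in the unit ball. Change time by the trace of the quadratic variation. The quadratic variation of the resulting martingale $M_j$ has a density $A_j(t)\succeq0$ with $\operatorname{tr}A_j(t)=\one_{t<\tau_j}$, for a stopping time $\tau_j$. Since $|M_j(t)|^2-t\wedge\tau_j$ is a martingale, the conditional expectation of $(\tau_j-t)_+$ at time $t$ is at most $1$. Iterating Markov's inequality gives $\Prob(\tau_j>t)\le2^{1-t/2}$.

Carry out these constructions independently, and put $A(t)=\sum_jA_j(t)$ and $B(t)=\E A(t)$. On an extension of the space, $\sum_jV_j=\int_0^\infty A(t)^{1/2}\dd\mathsf B_t$, where $\mathsf B$ is a Brownian motion in a filtration that contains the $U_j$ at time zero. As in \cite{emz}, set $\Gamma=\int_0^\infty B(t)^{1/2}\dd\mathsf B_t$. This vector has the required law and is independent of $(U_j)_j$. By the Burkholder--Davis--Gundy and Minkowski inequalities, the left side of (\ref{eq:dir}) is at most
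\begin{equation}\label{eq:bdg}
Cp\Big(\int_0^\infty\big\|\,|(A(t)^{1/2}-B(t)^{1/2})\theta|\,\big\|_{L^p}^2\dd t\Big)^{1/2}.
\end{equation}

Fix $t$, and let $\mathsf a=(A+\mathrm{Id})^{1/2}$ and $\mathsf b=(B+\mathrm{Id})^{1/2}$. These differ from $A^{1/2}$ and $B^{1/2}$ by at most $1$ in operator norm. The identity $\mathsf a(\mathsf a-\mathsf b)+(\mathsf a-\mathsf b)\mathsf b=A-B$ gives
\[
\mathsf a-\mathsf b=\int_0^\infty e^{-r\mathsf a}(A-B)e^{-r\mathsf b}\dd r .
\]
For a deterministic vector $y$, $(A-B)y$ is a sum of independent centered vectors of norm at most $2|y|$. Since $A_j^2\preceq A_j$, their second moments add up to at most $y^\top By$. Rosenthal's inequality in Hilbert space \cite{pinelis} bounds the $L^p$ norm of the sum by $Cp\{(y^\top By)^{1/2}+|y|\}\le Cp|\mathsf by|$. The matrix $\mathsf b$ is deterministic, with spectrum in $[1,\sqrt{n+1}]$. Hence
\[
\big\|\,|(\mathsf a-\mathsf b)\theta|\,\big\|_{L^p}\lesssim p\int_0^\infty\sup_{1\le\lambda\le\sqrt{n+1}}\lambda e^{-r\lambda}\dd r\lesssim pL .
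\]
The integrand in (\ref{eq:bdg}) is therefore $O(p^2L^2)$. It is also at most $4\|\operatorname{tr}A(t)\|_{L^{p/2}}\le8n2^{-t/p}$. Splitting the integral at $t=2pL$ proves (\ref{eq:dir}).
\end{proof}

\begin{lemma}\label{lem:wn}
Let $\W$ be a white noise on $[-\lambda,\lambda]^d$ whose variance measure has density at most $\tau^2$. For $N\ge3$, with probability at least $1-1/N$, every rectangle $R$ satisfies
\[
|\W(R)|\le C_d\,\tau\sqrt{\log N}\,\big(\operatorname{vol}(R)^{1/2}+\lambda^{d/2}/N\big).
\]
\end{lemma}

\begin{proof}
By scaling, take $\lambda=\tau=1$. For rectangles with corners on a grid of mesh $\lceil N\rceil^{-4}$, use the Gaussian tail bound and a union bound. The difference between $\W(R)$ and its value on the rounded rectangle is a Gaussian process with variance $O(N^{-4})$. Its covering numbers at radius $\epsilon$ are at most $(N/\epsilon)^{C_d}$. Dudley's entropy bound and Gaussian concentration show that its supremum is $O(N^{-2}\sqrt{\log N})$ with probability at least $1-1/(2N)$.
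\end{proof}

\end{document}
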